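\documentclass[10pt,reqno]{article}
\usepackage{latexsym,amsmath,amssymb,a4}

\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tlambda}{\widetilde{\lambda}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\pfof}[1]{\noindent {\sl Proof of #1}. \ }
\newcommand{\qed}{\hfill $\Box$ \medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The Conjectures of P\'olya-Szeg\"o and Eshelby\\ via the Smallest Enclosing Ellipsoid}
\author{Claude}
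\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Milton proved that ellipses and ellipsoids are the only simply connected inclusions whose polarization tensor attains the lower Hashin-Shtrikman bound, and the only ones inside which every uniform loading produces a uniform field. This settled the P\'olya-Szeg\"o conjecture and the weak Eshelby conjecture. We give a short self-contained proof, valid in all dimensions $d\ge2$ and without simple connectivity. The usual argument compares the inclusion with an ellipsoid whose potential has a prescribed Hessian, which has to be found by solving a nonlinear system of elliptic integrals. We compare it instead with the ellipsoid of least volume that contains it. On the inclusion, the gravitational field of the gap between the two is affine and divergence free. Unless the gap has measure zero, a small displacement along this field yields a smaller enclosing ellipsoid.
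\end{abstract}

\section{Introduction}

An inclusion placed in a uniform electric field acts, from far away, like a dipole, whose strength is described by the polarization tensor. P\'olya and Szeg\"o \cite{PS} conjectured that, for a given volume, only the ball minimizes the trace of this tensor. A second conjecture concerns the field inside the inclusion. Eshelby \cite{E57,E61} found that a uniform loading produces a uniform strain inside an elastic ellipsoid, and asserted that no other shape behaves in this way. The assertion is called the weak Eshelby conjecture when uniformity is assumed for all loadings, and the strong one when it is assumed for a single loading.

In the plane the strong conjecture was proved by Sendeckyj \cite{Se} for elasticity and by Ru and Schiavone \cite{RS} for conductivity. Kang and Milton \cite{KM} proved the P\'olya-Szeg\"o conjecture and the weak Eshelby conjecture in two and three dimensions. Liu \cite{Liu} obtained the latter independently, by means of a variational inequality. The purpose of this paper is to give a simpler proof of the results of \cite{KM}.

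We now state these results. Throughout, $\Om$ is a bounded Lipschitz domain in $\RR^d$, $d\ge2$. It is open and connected, but need not be simply connected. We write $\chi_\Om$ for its indicator function and $|\Om|$ for its volume. Ellipsoids are open, and the word includes ellipses. Let $\Om$ have conductivity $k$, with $0<k<\infty$ and $k\ne1$, and let the surrounding medium have conductivity $1$. For $a\in\RR^d$ the potential $u\in H^1_{\rm loc}(\RR^d)$ is the solution of
\begin{equation}\label{cond}
\dv\big((1+(k-1)\chi_\Om)\nabla u\big)=0\ \text{ in }\RR^d,\qquad
u(x)-a\cdot x=O(|x|^{1-d})\ \text{ as }|x|\to\infty .
\end{equation}
The polarization tensor $M=M(\Om)$ is the matrix defined by
\begin{equation}\label{defM}
Ma=(k-1)\int_\Om\nabla u\,dx .
\end{equation}
Equivalently, $u(x)=a\cdot x-Ma\cdot x/(\omega_d|x|^d)+O(|x|^{-d})$, where $\omega_d$ is the area of the unit sphere. The matrix $M$ is symmetric and definite, with the sign of $k-1$, and satisfies the lower Hashin-Shtrikman bound \cite{Lip,CV}
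\begin{equation}\label{HS}
|\Om|\,\big|\Tr(M^{-1})\big|\le\frac{d-1+k}{|k-1|}.
\end{equation}
The absolute values matter only when $k<1$. These facts will be proved again along the way. The main theorem is the following; it is \cite[Theorem 1.1]{KM} when $d=2,3$ and $\Om$ is simply connected.

\begin{thm}\label{main}
Equality holds in \eqref{HS} if and only if $\Om$ is an ellipsoid.
\end{thm}

\begin{cor}[P\'olya-Szeg\"o conjecture]\label{PScor}
We have
\[
|\Tr M|\ge\frac{d^2\,|k-1|}{d-1+k}\,|\Om|,
\]
with equality if and only if $\Om$ is a ball.
\end{cor}

The same proof gives the weak Eshelby conjecture for conductivity.

\begin{thm}\label{weakcond}
The solution of \eqref{cond} is affine in $\Om$ for every $a$ if and only if $\Om$ is an ellipsoid.
\end{thm}

For elasticity, let the surrounding medium have the tensor $CB=\lambda(\Tr B)I+\mu(B+B^T)$, with $\mu>0$ and $d\lambda+2\mu>0$. Let the inclusion have a tensor $\tC$ of the same kind, with constants $\tlambda,\tmu$. For a $d\times d$ matrix $A$ the displacement $\bu$ is the unique solution of
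\begin{equation}\label{elas}
\dv\big((C+\chi_\Om(\tC-C))\nabla\bu\big)=0\ \text{ in }\RR^d,\qquad
\bu(x)-Ax=O(|x|^{1-d})\ \text{ as }|x|\to\infty .
\end{equation}

\begin{thm}[Weak Eshelby conjecture]\label{weakelas}
Suppose that $d\tlambda+2\tmu\ne d\lambda+2\mu$. The solution of \eqref{elas} is affine in $\Om$ for every $A$ if and only if $\Om$ is an ellipsoid.
\end{thm}

For two different materials, the hypothesis on the moduli follows from the condition $(\lambda-\tlambda)(\mu-\tmu)\ge0$ imposed in \cite{KM}. We also recover the planar results.

\begin{thm}[Strong Eshelby conjecture in 2D]\label{strong}
Let $d=2$. Suppose that the solution of \eqref{cond} is affine in $\Om$ for one $a\ne0$, or that for one $A$ the solution of \eqref{elas} is affine in $\Om$ and is not identically $Ax$. Then $\Om$ is an ellipse.
\end{thm}

The last proviso is needed, since a skew-symmetric $A$ gives $\bu=Ax$ for every $\Om$.

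As in \cite{KM}, everything rests on the converse of a theorem of Newton: a homogeneous body whose gravitational field is affine inside it is an ellipsoid. This is due to Dive \cite{Di} and Nikliborc \cite{Ni} in space and to H\"older \cite{Ho} in the plane; for higher dimensions see \cite{DF,FS,Ka}. The argument of Dive and Nikliborc, in the form used in \cite{KM}, has three steps. One shows that the Hessian of the interior potential is definite. One then shows that every definite matrix with the right trace is the Hessian of the potential of some ellipsoid, which amounts to solving a nonlinear system of elliptic integrals for the semi-axes. Finally one dilates this ellipsoid until it touches the body from outside. The second step is the hard one, and it is quoted rather than proved in \cite{KM}. The shortest later proof we know, given by Eberle and Weiss \cite{EW} in the setting of the obstacle problem, also quotes it, from \cite{DF}, and concludes with a comparison principle and Hopf's lemma.

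Our proof omits the first two steps. The two Hessians need not be equal. It is enough that they have the same trace, which is automatic, provided that the comparison ellipsoid is the enclosing ellipsoid of least volume (the L\"owner-John ellipsoid). We have not found this observation in the literature. Its ingredients are old: the sign of the attraction at a contact point is the idea of Dive and Nikliborc, and the perturbation of a smallest ellipsoid is the one behind John's theorem \cite{Jo}. No elliptic integrals, layer potentials, fixed point theorems or comparison principles are needed.

The reductions to the converse of Newton's theorem follow known lines, and we prove them in full. Lemma \ref{reduce} is the variational argument of Hashin and Shtrikman \cite{HS,Mi}, written as an identity. That equality in \eqref{HS} forces uniform fields was shown in \cite{KM0}, and Colbrook and Sadeghi \cite{CS} give a similar computation for $k=\infty$. The use of a hydrostatic strain in Theorem \ref{weakelas} is taken from \cite{KM}.

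Section 2 collects what we need about volume potentials. Theorems \ref{main} and \ref{weakcond} and Corollary \ref{PScor} are proved in section 3, Theorem \ref{weakelas} in section 4, and Theorem \ref{strong} in section 5.

\section{Volume potentials}

For a bounded measurable set $D\subset\RR^d$, let
\[
F_D(x)=\frac1{\omega_d}\int_D\frac{x-y}{|x-y|^d}\,dy .
\]
This is the gradient of the Newtonian potential of $D$, so that $-F_D$ is the attraction exerted by $D$. The kernel is locally integrable, hence $F_D$ is continuous on all of $\RR^d$. In the sense of distributions, the matrix $\nabla F_D$ is symmetric and
\begin{equation}\label{divF}
\dv F_D=\chi_D,\qquad \Delta F_D=\nabla\chi_D .
\end{equation}

The field of an ellipsoid is affine inside it, by Newton's classical argument with chords. We state this for a general kernel, which will also serve for elasticity.

\begin{lem}\label{newton}
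Let $K$ be a vector field which is continuous on $\RR^d\setminus\{0\}$, odd, and homogeneous of degree $1-d$. Let $E=\{x: x\cdot Qx<1\}$, where $Q$ is symmetric and positive definite. Then
\[
\int_EK(x-y)\,dy=\int_{|\theta|=1}K(\theta)\,\frac{\theta\cdot Qx}{\theta\cdot Q\theta}\,d\sigma(\theta),\qquad x\in E .
\]
In particular $F_E$ is affine in $E$, and $F_E(x)=x/d$ in $E$ if $E$ is a ball centered at $0$.
\end{lem}

\pf Let $r(\theta)>0$ be such that $x-r(\theta)\theta\in\p E$. The roots of the quadratic equation $(x-r\theta)\cdot Q(x-r\theta)=1$ are $r(\theta)$ and $-r(-\theta)$, so
\[
r(\theta)-r(-\theta)=\frac{2\,\theta\cdot Qx}{\theta\cdot Q\theta}.
\]
In polar coordinates about $x$ the integral over $E$ is $\int K(\theta)r(\theta)\,d\sigma$. Since $K$ is odd, this equals $\frac12\int K(\theta)(r(\theta)-r(-\theta))\,d\sigma$. \qed

We next write \eqref{cond} as an equation in $L^2(\Om;\RR^d)$, whose inner product is denoted by $\la\cdot,\cdot\ra$. Fields on $\Om$ are extended by zero, and vectors are regarded as constant fields on $\Om$. Let $\Gamma$ be the Fourier multiplier with symbol $\xi\xi^T/|\xi|^2$. It is the orthogonal projection of $L^2(\RR^d;\RR^d)$ onto the curl-free fields, and it annihilates the divergence-free fields. Define
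\[
Sf=\frac{f}{k-1}+(\Gamma f)|_\Om,\qquad f\in L^2(\Om;\RR^d).
\]
Since $0\le\Gamma\le I$, the operator $S$ is self-adjoint and lies between $\frac1{k-1}I$ and $\frac k{k-1}I$. Thus it is invertible and definite, with the sign of $k-1$. The Fourier transform of $\p_jF_\Om$ is $\xi\xi_j|\xi|^{-2}\widehat{\chi_\Om}$, so the standard basis vectors satisfy
\begin{equation}\label{Se}
Se_j=\frac{e_j}{k-1}+\p_jF_\Om\quad\text{in }\Om .
\end{equation}

Let $u$ solve \eqref{cond} and put $p=(k-1)\chi_\Om\nabla u$. The field $\nabla u-a$ is curl free. It lies in $L^2$, because $u-a\cdot x$ is harmonic and $O(|x|^{1-d})$ near infinity. By \eqref{cond}, $\nabla u-a+p$ is divergence free. Applying $\Gamma$ gives $\nabla u-a+\Gamma p=0$. Restricting to $\Om$ and using \eqref{defM}, we obtain
\begin{equation}\label{Sp}
Sp=a,\qquad Ma=\int_\Om p\,dx .
\end{equation}
Hence $b\cdot Ma=\la b,S^{-1}a\ra$ for all $b\in\RR^d$, and $M$ is symmetric and definite, with the sign of $k-1$.

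\section{Proof of the P\'olya-Szeg\"o conjecture}

We first express the hypotheses of Theorems \ref{main} and \ref{weakcond} in terms of $F_\Om$.

\begin{lem}\label{reduce}
The bound \eqref{HS} holds, and the following are equivalent:
\begin{itemize}
\item[\rm(i)] equality holds in \eqref{HS};
\item[\rm(ii)] the solution of \eqref{cond} is affine in $\Om$ for every $a$;
\item[\rm(iii)] $F_\Om$ is affine in $\Om$.
\end{itemize}
When they hold, $\nabla F_\Om=|\Om|M^{-1}-(k-1)^{-1}I$ in $\Om$.
\end{lem}

\pf Let $a_j=|\Om|M^{-1}e_j$ and $p_j=S^{-1}a_j$. By \eqref{Sp}, $p_j$ has mean $e_j$ over $\Om$, so $w_j=e_j-p_j$ has mean zero. Since $Sp_j=a_j$ is constant, $\la Sp_j,w_j\ra=0$, and therefore
\[
\la Se_j,e_j\ra=\la Sp_j,p_j\ra+\la Sw_j,w_j\ra=|\Om|^2(M^{-1})_{jj}+\la Sw_j,w_j\ra .
\]
By \eqref{Se} and \eqref{divF}, the left-hand sides add up to $|\Om|\big(\frac d{k-1}+1\big)$. Thus
\[
\frac{d-1+k}{k-1}=|\Om|\Tr(M^{-1})+\frac1{|\Om|}\sum_{j=1}^d\la Sw_j,w_j\ra .
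\]
As $S$ and $M$ are definite with the sign of $k-1$, this gives \eqref{HS}, with equality exactly when every $w_j$ vanishes, that is, when every $p_j$ is constant.

The $a_j$ form a basis of $\RR^d$. So (i) says that $S^{-1}$ maps the space of constant fields into itself, and by \eqref{Sp} so does (ii). This space is finite dimensional, hence it is invariant under $S^{-1}$ if and only if it is invariant under $S$. By \eqref{Se} the latter means that $\nabla F_\Om$ is constant in $\Om$, which is (iii) because $\Om$ is connected. In this case $Se_j=a_j$, and \eqref{Se} gives the last assertion. \qed

We come to the main step, the converse of Newton's theorem.

\begin{thm}\label{converse}
If $F_\Om$ is affine in $\Om$, then $\Om$ is an ellipsoid.
\end{thm}

\pf Let $E$ be an ellipsoid of least volume containing $\Om$. It exists by compactness: since $\Om$ contains a ball, the semi-axes of enclosing ellipsoids are bounded below, so along a minimizing sequence the semi-axes and the centers are bounded. After a translation, $E=\{q<1\}$ with $q(x)=x\cdot Qx$. If $|E\setminus\Om|=0$, then $\overline\Om=\overline E$, and $\Om=E$ because a Lipschitz domain is the interior of its closure. Suppose then that $|E\setminus\Om|>0$.

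By the hypothesis, Lemma \ref{newton} and continuity, the field $F_{E\setminus\Om}=F_E-F_\Om$ agrees on $\overline\Om$ with an affine field $V(x)=Bx+b$. By \eqref{divF} it is divergence free in $\Om$, so
\begin{equation}\label{trace}
\Tr B=0 .
\end{equation}
If $x\in\p E$ and $y\in E$, then $y\cdot Qx<1=x\cdot Qx$ by the Cauchy-Schwarz inequality. Hence
\begin{equation}\label{sign}
F_{E\setminus\Om}(x)\cdot Qx=\frac1{\omega_d}\int_{E\setminus\Om}\frac{(x-y)\cdot Qx}{|x-y|^d}\,dy>0,\qquad x\in\p E .
\end{equation}
Thus the continuous function $\max\{1-q(x),\,V(x)\cdot Qx\}$ is positive on $\overline\Om$. Let $c>0$ be its minimum there.

Now move each point $x\in\overline\Om$ to $x-tV(x)$, with $t>0$ small. Uniformly in $x$,
\[
q(x-tV(x))=q(x)-2t\,V(x)\cdot Qx+O(t^2).
\]
This is at most $1-c+O(t)$ where $1-q(x)\ge c$, and at most $1-2ct+O(t^2)$ where $V(x)\cdot Qx\ge c$. So for small $t$ the ellipsoid
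\[
E_t=\{x: q(x-tV(x))<1-ct\}
\]
contains $\Om$. But $\det(I-tB)=1+O(t^2)$ by \eqref{trace}, and therefore
\[
|E_t|=\frac{(1-ct)^{d/2}}{\det(I-tB)}\,|E|=\Big(1-\frac{cd}2\,t+O(t^2)\Big)|E|<|E| .
\]
This contradicts the choice of $E$. \qed

The regularity of $\p\Om$ served only to discard a null set. The proof shows that any nonempty bounded open set on which its own field is affine fills its smallest enclosing ellipsoid up to measure zero.

\medskip

\pfof{Theorems \ref{main} and \ref{weakcond}} By Lemma \ref{newton} and Theorem \ref{converse}, condition (iii) of Lemma \ref{reduce} holds if and only if $\Om$ is an ellipsoid. \qed

\pfof{Corollary \ref{PScor}} The inequality between the arithmetic and harmonic means gives $|\Tr M|\ge d^2/|\Tr(M^{-1})|$, with equality only for multiples of $I$. Together with \eqref{HS} this proves the bound. By Lemma \ref{reduce}, equality holds if and only if $\nabla F_\Om$ is a constant multiple of $I$ in $\Om$, and the multiple is $1/d$ by \eqref{divF}. Balls have this property by Lemma \ref{newton}.

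Conversely, if $\Om$ has this property, then after a translation $F_\Om(x)=x/d$ on $\overline\Om$. Let $E$ be the smallest ball centered at $0$ that contains $\Om$. Then $F_{E\setminus\Om}$ vanishes on $\overline\Om$, which contains a point of $\p E$. By \eqref{sign} this forces $|E\setminus\Om|=0$, so $\Om=E$. \qed

\section{Proof of the weak Eshelby conjecture}

Let $\Lcal=\mu\Delta+(\lambda+\mu)\nabla\dv$. For a symmetric matrix $P$, let $\bv_P$ be the unique solution of
\[
\Lcal\bv_P=-\dv(\chi_\Om P)=-P\nabla\chi_\Om\quad\text{in }\RR^d
\]
that tends to zero at infinity. Then $\bv_P=K_P*\chi_\Om$, where $K_P$ is a linear combination of first derivatives of the Kelvin fundamental solution of $\Lcal$. These derivatives are smooth away from $0$, odd, and homogeneous of degree $1-d$. By \eqref{divF}, $\Lcal F_\Om=(\lambda+2\mu)\nabla\chi_\Om$, so
\begin{equation}\label{vI}
\bv_I=-\frac{F_\Om}{\lambda+2\mu}.
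\end{equation}
The differential equation in \eqref{elas} reads $\Lcal\bu=-\dv(\chi_\Om(\tC-C)\nabla\bu)$. Hence a field $\bu$ with constant gradient $B$ in $\Om$ solves \eqref{elas} if and only if
\begin{equation}\label{rep}
\bu=Ax+\bv_P,\qquad P=(\tC-C)B .
\end{equation}

\pfof{Theorem \ref{weakelas}} Suppose that $\bu$ is affine in $\Om$ for every $A$. The linear map $A\mapsto B=\nabla\bu|_\Om$ is injective, since $B=0$ gives $\bu=Ax$ by \eqref{rep}, and then $A=0$. So some $A$ gives $B=I$. For this loading,
\[
P=\big(d(\tlambda-\lambda)+2(\tmu-\mu)\big)I
\]
is a nonzero multiple of $I$. By \eqref{rep} and \eqref{vI}, $F_\Om$ is affine in $\Om$, and $\Om$ is an ellipsoid by Theorem \ref{converse}.

Conversely, let $\Om$ be an ellipsoid. By Lemma \ref{newton}, every $\nabla\bv_P$ is constant in $\Om$. Given $B$, put $P=(\tC-C)B$ and $A=B-\nabla\bv_P|_\Om$. Then $Ax+\bv_P$ has gradient $B$ in $\Om$, so it solves \eqref{elas}. The linear map $B\mapsto A$ is injective, because the solution for $A=0$ is zero. Hence every $A$ arises in this way. \qed

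\section{Proof of the strong Eshelby conjecture in 2D}

We now prove Theorem \ref{strong}. By Theorem \ref{converse}, it suffices to show that $F=F_\Om$ has constant gradient in $\Om$. Recall that $\nabla F$ is symmetric and has trace $1$ there.

For conductivity, the field $p$ in \eqref{Sp} is a nonzero constant, and $(\nabla F)p$ is constant in $\Om$ by \eqref{Se}. A symmetric $2\times2$ matrix is determined by its trace and its action on one nonzero vector, so $\nabla F$ is constant in $\Om$.

For elasticity, \eqref{rep} holds with $P\ne0$, and $\bv_P$ is affine in $\Om$. Choose axes in which $P$ is diagonal, with entries $s_1,s_2$. If $s_1=s_2$, the claim follows from \eqref{vI}. Suppose that $s_1\ne s_2$. By \eqref{divF} we have $\Lcal\bv_P=-\Delta(PF)$. Taking the divergence and the curl, we see that
\[
(\lambda+2\mu)\dv\bv_P+\dv(PF)\qquad\text{and}\qquad\mu\curl\bv_P+\curl(PF)
\]
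are harmonic in $\RR^2$. They tend to zero at infinity, so they vanish. Hence $s_1\p_1F_1+s_2\p_2F_2$ and $(s_2-s_1)\p_1F_2$ are constant in $\Om$. Together with $\p_1F_1+\p_2F_2=1$, this makes $\nabla F$ constant in $\Om$. \qed

\begin{thebibliography}{99}

\bibitem{CV} Y. Capdeboscq and M. S. Vogelius, A review of some recent work on impedance imaging for inhomogeneities of low volume fraction, Contemp. Math. 362 (2004), 69--87.

\bibitem{CS} M. J. Colbrook and S. Sadeghi, A sharp isoperimetric inequality for the Neumann--Poincar\'e operator in every dimension, arXiv:2608.20466 (2026).

\bibitem{DF} E. DiBenedetto and A. Friedman, Bubble growth in porous media, Indiana Univ. Math. J. 35 (1986), 573--606.

\bibitem{Di} P. Dive, Attraction des ellipso\"{\i}des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton, Bull. Soc. Math. France 59 (1931), 128--140.

\bibitem{EW} S. Eberle and G. S. Weiss, Characterizing compact coincidence sets in the obstacle problem---a short proof, arXiv:2005.10490 (2020).

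\bibitem{E57} J. D. Eshelby, The determination of the elastic field of an ellipsoidal inclusion, and related problems, Proc. Roy. Soc. London A 241 (1957), 376--396.

\bibitem{E61} J. D. Eshelby, Elastic inclusions and inhomogeneities, in Progress in Solid Mechanics II, North-Holland, Amsterdam, 1961, 87--140.

\bibitem{FS} A. Friedman and M. Sakai, A characterization of null quadrature domains in $\RR^N$, Indiana Univ. Math. J. 35 (1986), 607--610.

\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of the effective magnetic permeability of multiphase materials, J. Appl. Phys. 33 (1962), 3125--3131.

\bibitem{Ho} E. H\"older, \"Uber eine potentialtheoretische Eigenschaft der Ellipse, Math. Z. 35 (1932), 632--643.

\bibitem{Jo} F. John, Extremum problems with inequalities as subsidiary conditions, in Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

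\bibitem{KM0} H. Kang and G. W. Milton, On conjectures of P\'olya-Szeg\"o and Eshelby, Contemp. Math. 408 (2006), 75--80.

\bibitem{KM} H. Kang and G. W. Milton, Solutions to the conjectures of P\'olya-Szeg\"o and Eshelby, arXiv:math/0609374, whose numbering we use; published in Arch. Ration. Mech. Anal. 188 (2008), 93--116.

\bibitem{Ka} L. Karp, On the Newtonian potential of ellipsoids, Complex Variables Theory Appl. 25 (1994), 367--371.

\bibitem{Lip} R. Lipton, Inequalities for electric and elastic polarization tensors with applications to random composites, J. Mech. Phys. Solids 41 (1993), 809--833.

\bibitem{Liu} L. P. Liu, Solutions to the Eshelby conjectures, Proc. R. Soc. A 464 (2008), 573--594.

\bibitem{Mi} G. W. Milton, The Theory of Composites, Cambridge University Press, 2002.

\bibitem{Ni} W. Nikliborc, Eine Bemerkung \"uber die Volumpotentiale, Math. Z. 35 (1932), 625--631.

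\bibitem{PS} G. P\'olya and G. Szeg\"o, Isoperimetric Inequalities in Mathematical Physics, Princeton University Press, 1951.

\bibitem{RS} C.-Q. Ru and P. Schiavone, On the elliptic inclusion in anti-plane shear, Math. Mech. Solids 1 (1996), 327--333.

\bibitem{Se} G. P. Sendeckyj, Elastic inclusion problems in plane elastostatics, Int. J. Solids Structures 6 (1970), 1535--1543.

\end{thebibliography}

\end{document}
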